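\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=3cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\II}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\textup{Var}}
\newcommand{\Vol}{\textup{Vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the volume asymptotics for Orlicz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the estimate of Barthe and Wolff for the volume of high-dimensional Orlicz balls, with the same rate of convergence. It combines the Brunn--Minkowski and Berry--Esseen inequalities, and provides an explicit error term in every dimension. We also show that the Berry--Esseen inequality can be replaced by Taylor's formula.
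\end{abstract}

Orlicz balls are the sets $\{x\in\R^n;\ \sum_i\Psi(x_i)\le E\}$, where $\Psi$ is convex. They generalize the balls of $\ell_p^n$, but their volume is rarely given by a closed formula. Barthe and Wolff \cite{bw} determined it up to a factor $1+O(n^{-1/2})$, uniformly for $E$ in a window of width of order $\sqrt n$, and drew consequences for spectral gaps and for the law of the coordinates. After Cram\'er's change of measure, the task is to evaluate an expectation of order $n^{-1/2}$ with an error of order $n^{-1}$. As they point out, a direct use of the Berry--Esseen inequality is too crude for this. Their proof goes through Cram\'er's condition, estimates of characteristic functions at low and high frequencies, two auxiliary smoothings and Parseval's formula.

In this note, we show that convexity makes these steps unnecessary. Once multiplied by $e^{-\lambda E}$ and normalized, the volume is a log-concave function of $E$, and it is the density of a sum of independent variables. We cut this sum in two halves, and use the density of one half as a test function for the other. This test function has height $O(n^{-1/2})$ and its level sets are intervals, so the Berry--Esseen error is multiplied by $O(n^{-1/2})$, which is the missing factor. The proof is complete at the end of Section~\ref{sec:proof}. The last two sections are optional: Section~\ref{sec:constant} simplifies the constant, and Section~\ref{sec:lindeberg} gives a variant which quotes no limit theorem at all.

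Independently of \cite{bw}, Kabluchko and Prochno \cite{kp} obtained the leading term at the center of the window, for even $\Psi$, from Petrov's analysis of sharp large deviations \cite{petrov}. Fr\"uhwirth and Prochno \cite{fp} later treated intersections of Orlicz balls by means of Edgeworth expansions. The ingredients of our argument have their own history. The weighted volume function appears in the work of Kolesnikov and Milman \cite{km}, whose admissible energies form one of its level intervals. Its log-concavity was recently used by Sadok \cite{sadok} to find the exponential order of the intrinsic volumes of Orlicz balls. Letting one part of a sum smooth the other is the principle of Bergstr\"om's convolution method \cite{bergstrom}, which Rachev and Yukich \cite{ry} applied to densities. For the passage from global to local limit theorems under smoothness assumptions, see also R\"ollin and Ross \cite{rr}. Our contribution is the observation that the Brunn--Minkowski inequality supplies exactly the smoothness that this principle requires, with no loss in the rate.

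\section{Notation and statement}

By a Young function we mean a convex function $\Psi\colon\R\to[0,\infty)$ whose zero set is $\{0\}$. It need not be even. For $n\ge1$ and $E\in\R$, put
\[
B^n_{\Psi/E}=\Big\{x\in\R^n \colon \sum_{i=1}^n\Psi(x_i)\le E\Big\}.
\]
Fix $\lambda>0$. Since $\Psi$ grows at least linearly at $\pm\infty$, the integral $Z=\int_\R e^{-\lambda\Psi}$ is finite. If $X$ has density $e^{-\lambda\Psi}/Z$, then $\Psi(X)$ is non-constant and has moments of all orders. We write
\[
m=\E\Psi(X),\qquad \sigma^2=\Var\big(\Psi(X)\big),\qquad \beta=\sigma^{-3}\,\E|\Psi(X)-m|^3\ge1,
\]
and
\[
C=8\lambda\sigma\beta^2+6\beta+\frac1{\lambda\sigma}.
\]

\begin{theorem}\label{th:volume}
For every Young function $\Psi$, every $\lambda>0$, $n\ge1$ and $\alpha\in\R$, the ball of level $E=mn+\alpha\sigma\sqrt n$ satisfies
\[
\Vol\big(B^n_{\Psi/E}\big)=\frac{Z^ne^{\lambda E}}{\lambda\sigma\sqrt{2\pi n}}\,e^{-\alpha^2/2}\,(1+r),
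\qquad\text{where}\quad |r|\le\frac{Ce^{\alpha^2/2}}{\sqrt n}.
\]
\end{theorem}

The constant $Ce^{\alpha^2/2}$ depends only on $\Psi$, $\lambda$ and $|\alpha|$, and increases with $|\alpha|$. So this is the main result of Barthe and Wolff \cite[Theorem 1.1]{bw}, with an explicit remainder.

\section{Probabilistic formulation}

Let $X_1,X_2,\ldots$ be independent copies of $X$, and let $\nu_k$ be the law of $T_k=\sum_{i=1}^k\Psi(X_i)$. Let $g_k$ be the Gaussian density with the same mean $km$ and variance $k\sigma^2$. We identify densities with the corresponding measures, and $\|\cdot\|$ denotes the supremum norm on $\R$. For $k\ge1$ and $x\in\R$, define
\[
f_0(x)=\lambda e^{-\lambda x}\II_{\{x\ge0\}},\qquad
f_k(x)=\lambda Z^{-k}e^{-\lambda x}\,\Vol\big(B^k_{\Psi/x}\big).
\]
The usual change of measure takes the following form: for every $x\in\R$,
\[
\E f_0(x-T_k)=\int_{B^k_{\Psi/x}}\lambda e^{-\lambda(x-\sum_i\Psi(y_i))}\,\frac{e^{-\lambda\sum_i\Psi(y_i)}}{Z^k}\,dy=f_k(x).
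\]
In other words
\begin{equation}\label{eq:conv}
f_k=f_0*\nu_k,\qquad\text{and hence}\qquad f_{k+l}=f_k*\nu_l.
\end{equation}
In particular $f_k$ is a probability density, bounded by $\lambda$.

When $E=mn+\alpha\sigma\sqrt n$ we have $g_n(E)=e^{-\alpha^2/2}/(\sigma\sqrt{2\pi n})$, and the remainder in Theorem~\ref{th:volume} is $r=f_n(E)/g_n(E)-1$. That theorem is therefore equivalent to the next one.

\begin{theorem}\label{th:local}
For all $n\ge1$,
\[
\|f_n-g_n\|\le\frac{C}{\sigma\sqrt{2\pi}\;n}.
\]
\end{theorem}

\section{Geometric and probabilistic preliminaries}

We rely on two classical results. The first is the Brunn--Minkowski inequality \cite[Section 7.1]{schneider}: for convex bodies $K,L\subset\R^k$ and $\theta\in(0,1)$,
\[
\Vol\big((1-\theta)K+\theta L\big)\ge\Vol(K)^{1-\theta}\,\Vol(L)^\theta.
\]
The second is the Berry--Esseen inequality: if $Y_1,\ldots,Y_k$ are i.i.d.\ with mean $0$ and variance $1$, and $\Phi$ is the standard normal distribution function, then
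\[
\sup_{t\in\R}\big|\Pr\big(Y_1+\cdots+Y_k\le t\sqrt k\big)-\Phi(t)\big|\le\frac{\E|Y_1|^3}{2\sqrt k}.
\]
The constant $1/2$ is admissible by \cite{ks}; any other absolute constant would only change the numbers in $C$. Taking differences, we get for every interval $I\subset\R$
\begin{equation}\label{eq:BE}
\Big|\nu_k(I)-\int_I g_k\Big|\le\frac{\beta}{\sqrt k}.
\end{equation}

\begin{lemma}\label{lem:logconcave}
For every $k\ge0$, the function $f_k$ is log-concave.
\end{lemma}
\begin{proof}
This is clear for $k=0$. For $k\ge1$, the function $f_k$ vanishes on $(-\infty,0]$. If $x,y>0$ and $\theta\in(0,1)$, the convexity of $\Psi$ gives
\[
(1-\theta)B^k_{\Psi/x}+\theta B^k_{\Psi/y}\subset B^k_{\Psi/((1-\theta)x+\theta y)}.
\]
By the Brunn--Minkowski inequality, $x\mapsto\Vol(B^k_{\Psi/x})$ is log-concave, and so is its product with $e^{-\lambda x}$.
\end{proof}

\begin{lemma}\label{lem:swap}
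If $u\colon\R\to[0,\infty)$ is bounded and log-concave, then for all $k\ge1$,
\[
\|u*(\nu_k-g_k)\|\le\frac{\beta}{\sqrt k}\,\|u\|.
\]
\end{lemma}
\begin{proof}
Fix $x\in\R$. For $s>0$, the set $I_s=\{y;\ u(x-y)>s\}$ is an interval, and $u(x-y)=\int_0^{\|u\|}\II_{I_s}(y)\,ds$. Integrate in $y$ against $\nu_k-g_k$, and apply \eqref{eq:BE} to each $I_s$.
\end{proof}

\section{Proof of Theorem \ref{th:local}}\label{sec:proof}

Set $\kappa=\sigma\sqrt{2\pi}$, so that $\|g_k\|=1/(\kappa\sqrt k)$ and $\|g_k'\|\le1/(\kappa\sigma k)$. For $n=1$ it suffices to note that $\|f_1-g_1\|\le\max(\lambda,1/\kappa)\le C/\kappa$. For $n\ge2$, write $n=k+l$ with integers $k,l\ge n/3$.

Lemma~\ref{lem:swap} with $u=f_0$ bounds the height of $f_k=f_0*\nu_k$:
\[
\|f_k\|\le\|f_0*g_k\|+\frac{\lambda\beta}{\sqrt k}\le\frac1{\sqrt k}\Big(\frac1\kappa+\lambda\beta\Big).
\]
Next we replace the two halves of the sum by Gaussian variables, one after the other. By \eqref{eq:conv} and $g_k*g_l=g_n$,
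\[
f_n-g_n=f_k*(\nu_l-g_l)\;+\;f_0*g_l*(\nu_k-g_k)\;+\;(f_0*g_n-g_n).
\]
To the first term we apply Lemma~\ref{lem:swap} with $u=f_k$, as Lemma~\ref{lem:logconcave} allows. To the second we apply it with $u=g_l$; the further convolution with the probability density $f_0$ does not increase the norm. The third term is at most $\|g_n'\|\int_0^\infty yf_0(y)\,dy=\|g_n'\|/\lambda$ in absolute value. Altogether,
\[
\|f_n-g_n\|\le\frac{\beta\|f_k\|}{\sqrt l}+\frac{\beta\|g_l\|}{\sqrt k}+\frac{\|g_n'\|}{\lambda}
\le\frac{3\beta}{n}\Big(\frac2\kappa+\lambda\beta\Big)+\frac1{\kappa\lambda\sigma n}\le\frac{C}{\kappa n},
\]
since $3\kappa\le8\sigma$. This proves Theorems~\ref{th:local} and~\ref{th:volume}.\qed

\begin{remark}
The Berry--Esseen inequality alone cannot give this conclusion. It also holds for integer-valued summands, and for these $f_0*\nu_n$ has jumps of order $n^{-1/2}$, so it is not within $O(1/n)$ of $g_n$. Such behavior is excluded in \cite{bw} by Cram\'er's condition, and here by Lemma~\ref{lem:logconcave}. Accordingly, we bypass the auxiliary result \cite[Theorem 2.1]{bw} on general summands satisfying Cram\'er's condition, and do not reprove it.
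\end{remark}

\section{Dependence on the Young function}\label{sec:constant}

The third moment can be removed from the error term, which then depends on $\Psi$ and $\lambda$ only through $\lambda\sigma$.

\begin{prop}
For every Young function $\Psi$ and every $\lambda>0$, we have $\lambda\sigma\beta\le3$. Consequently $C\le91/(\lambda\sigma)$.
\end{prop}
\begin{proof}
The length of the interval $\{\Psi\le s\}$ is a continuous concave function of $s\ge0$, which vanishes at $0$. Hence $Y=\Psi(X)$ has a density of the form $e^{-\lambda s}h(s)$ on $(0,\infty)$, with $h$ non-increasing. For $a\ge0$ and an integer $j\ge1$, let
\[
p(s)=\frac{d}{ds}\big((s-a)^je^{-\lambda s}\big)=\big(j(s-a)^{j-1}-\lambda(s-a)^j\big)e^{-\lambda s},\qquad s>a.
\]
This function has integral zero, and changes sign once, from positive to negative, at $s_0=a+j/\lambda$. Therefore $\int_a^\infty ph=\int_a^\infty p\,\big(h-h(s_0)\big)\ge0$.

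For $(a,j)=(0,1)$ this reads $\lambda m\le1$. Since $Y\ge0$, it follows that $\lambda\E(m-Y)_+^3\le\E(m-Y)_+^2$. For $(a,j)=(m,3)$ it reads $\lambda\E(Y-m)_+^3\le3\,\E(Y-m)_+^2$. Adding the last two inequalities gives $\lambda\sigma^3\beta\le3\sigma^2$.
\end{proof}

\section{A variant without the Berry--Esseen inequality}\label{sec:lindeberg}

We finally derive the bound $\|f_n-g_n\|=O(1/n)$ from \eqref{eq:conv} and Lemma~\ref{lem:logconcave} alone, by Lindeberg's replacement method \cite{lindeberg}. The method requires three derivatives, which we obtain by using four log-concave blocks instead of one. Implicit constants depend only on $\Psi$ and $\lambda$, and we may assume that $n\ge9$.

\begin{lemma}\label{lem:smooth}
For $k\ge1$, the fourfold convolution $f_k^{*4}$ is of class $C^3$, and its derivative of order $s\le3$ is uniformly $O(k^{-(s+1)/2})$.
\end{lemma}
\begin{proof}
The density $f_k$ is log-concave and continuous, also at $0$ since $\Vol(B^k_{\Psi/x})\to0$ as $x\to0$. Let $M=f_k(a)$ be its maximum. We start with a standard bound on $M$. We have $f_k(a\pm e/M)\le M/e$, for otherwise $f_k$ would exceed $M/e$ on an interval of length $e/M$. By log-concavity, $f_k(x)\le Me^{1-M|x-a|/e}$ for all $x$. The variance of $f_k=f_0*\nu_k$ is at least $k\sigma^2$, so
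\[
k\sigma^2\le\int_\R(x-a)^2f_k(x)\,dx\le\frac{4e^4}{M^2},
\]
and $M=O(k^{-1/2})$. Moreover $f_k$ is absolutely continuous and monotone on each side of $a$, so $\int|f_k'|=2M$. Hence for $s\le3$, the derivative $(f_k^{*4})^{(s)}=(f_k')^{*s}*f_k^{*(4-s)}$ is continuous and bounded by $(2M)^sM$.
\end{proof}

Put $q_{i,j}=f_0^{*4}*\nu_i*g_j$, where $\nu_0$ and $g_0$ stand for the Dirac mass at $0$. Suppose that $i+j\in\{n-1,n\}$, and let $k=\lfloor(n-1)/8\rfloor$. Then $i\ge4k$ or $j\ge4k$, so $q_{i,j}$ is the convolution of a probability measure with $f_k^{*4}$ or with $g_{4k}$. In both cases,
\begin{equation}\label{eq:derivatives}
\|q_{i,j}^{(s)}\|=O(n^{-(s+1)/2}),\qquad s=1,2,3.
\end{equation}
Since $\nu_1$ and $g_1$ have the same mean and variance, Taylor's formula gives, for $i+j=n-1$,
\[
\|q_{i+1,j}-q_{i,j+1}\|=\|q_{i,j}*(\nu_1-g_1)\|\le\frac{(\beta+2)\sigma^3}{6}\,\|q_{i,j}'''\|=O(n^{-2}).
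\]
Summing these $n$ estimates, we get $\|q_{n,0}-q_{0,n}\|=O(1/n)$.

It remains to remove the exponential factors at both ends. On the Gaussian side,
\[
\|q_{0,n}-g_n\|\le\frac4\lambda\,\|g_n'\|=O(1/n).
\]
On the other side, if $u$ is bounded and continuous, then $v=u*f_0$ satisfies $v+v'/\lambda=u$. Applying this three times to $q_{n,0}=f_n*f_0^{*3}$, and using \eqref{eq:derivatives}, we obtain
\[
f_n=\Big(1+\frac1\lambda\frac{d}{dx}\Big)^3q_{n,0}=q_{n,0}+O(1/n)
\]
uniformly on $\R$. Hence $\|f_n-g_n\|=O(1/n)$, which is Theorem~\ref{th:volume} with another constant, depending only on $\Psi$ and $\lambda$, in place of $C$.

\end{document}
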